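# Terao's conjecture holds for triangular arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marchesi and Vallès proved that every triangular line arrangement has the same intersection lattice as a roots-of-unity arrangement, and asked whether freeness is preserved in this passage. We prove that it is: Terao's conjecture holds for all complex triangular arrangements. When the three sides are present, the lattice determines freeness independently of the ground field. It also determines the minimal degree of a logarithmic derivation whenever the characteristic polynomial has real roots. The main tool is a new structure theorem for Pollard's inequality in arbitrary abelian groups, which includes the case of equality.

## 1. Introduction

Let $\mathcal A$ be an arrangement of $n$ lines in $\mathbb P^2$. Let $D_0(\mathcal A)$ be its module of logarithmic derivations modulo the Euler derivation, and let $\operatorname{mdr}(\mathcal A)$ be the least degree of a nonzero element. The arrangement is *free* with exponents $d_1\le d_2$ if $D_0(\mathcal A)$ has a basis in these degrees. The reduced characteristic polynomial is
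$$\chi_0(t)=t^2-(n-1)t+\sum_P(\mu_P-1)-(n-1),$$
where $\mu_P$ is the multiplicity of the intersection point $P$. For a free arrangement it equals $(t-d_1)(t-d_2)$. Terao's conjecture says that, over a fixed field, the intersection lattice determines freeness.

An arrangement is *triangular* if each line passes through one of three non-collinear points. It is *complete* if it contains the three sides of their triangle.

### Previous results

Terao's conjecture is known for at most 14 lines [BK], and over $\mathbb C$ for at most 18 lines [AS]. It is also known under special hypotheses on a point or a line [DIM, WY, Abe16]. It is false over $\mathbb F_{121}$ [Ts], and freeness for a given lattice can depend on the field [Zi].

Marchesi and Vallès [MV, Theorem 3.2] showed that the lattice of a triangular arrangement is realized with roots of unity as coefficients. In [MV, §7] they asked:

1. Are free roots-of-unity arrangements inductively free?
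2. Is a triangular arrangement free exactly when its roots-of-unity models are?

There are two negative results close to the second question. The numbers of points of each multiplicity do not determine freeness of a triangular arrangement [MV, §6]. Anghel, Anghel and Stan [AAS] showed that the lattice of a complete triangular arrangement determines neither mdr nor the generic splitting type. Their examples are not free, so they leave the question open.

### New results

**Theorem 1.** *Let $\mathcal A$ be a complex line arrangement each of whose lines passes through one of three given points. Let $\mathcal B$ be any complex line arrangement with the same intersection lattice. Then $\mathcal A$ is free if and only if $\mathcal B$ is free.*

This answers the second question. The first has a negative answer (Section 6).

**Theorem 2.** *Let $\mathcal A$ be a complete triangular arrangement over any field. Let $\mathcal B$ be a line arrangement over any field with the same lattice. If $\chi_0$ has real roots, then $\operatorname{mdr}(\mathcal A)=\operatorname{mdr}(\mathcal B)$. In all cases, $\mathcal A$ is free if and only if $\mathcal B$ is free.*

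The condition on the roots is sharp. The twelve-line examples of [AAS] have the same lattice, different mdr and discriminant $-3$, which is the largest possible negative discriminant.

For finite subsets $A,B,C$ of an abelian group, of sizes $p,q,r$, put
$$T(A,B,C)=\#\{(a,b,c)\in A\times B\times C:a+b+c=0\},$$
$$\delta(A,B,C)=4T(A,B,C)+p^2+q^2+r^2-2pq-2qr-2rp .$$

**Theorem 3.** *Suppose that each of $p,q,r$ is less than the sum of the other two, and that $\delta=\delta(A,B,C)\ge0$. Then there are a finite subgroup $H$ and finite unions of $H$-cosets $A^*,B^*,C^*$ such that $\delta(A^*,B^*,C^*)=|H|^2$ and*
$$|A\triangle A^*|+|B\triangle B^*|+|C\triangle C^*|\le |H|-\sqrt\delta .$$

Let $A+_tB$ be the set of elements with at least $t$ representations as $a+b$.

**Corollary 4.** *Let $|A|,|B|\ge t\ge1$, and suppose that*
$$\Delta:=t(|A|+|B|-t)-\sum_{i=1}^t|A+_iB|>0 .$$
*Then the stabilizer $H$ of $A+_tB$ is nontrivial. The sets $A,B$ become unions of $H$-cosets after changing at most $|H|-2$ elements in total. Moreover $\Delta\le u(|H|-u)$, where $u$ is the remainder of $t$ modulo $|H|$.*

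The threshold $\Delta>0$ is that of Pollard's theorem [Po]. At this threshold, Hamidoune and Serra [HS] showed that $A+B$ contains a coset of a nontrivial subgroup. Grynkiewicz and Wang [GW] obtained periodicity, with a finer description of $A+_tB$, under the stronger hypothesis $\Delta>(t^2-2t)/3$, for $t\ge2$.

### Tools

The proof uses the transform of Dyson and Pollard [Po]. The symmetric treatment of the three sets is inspired by [BDM], and the picture of balls around peaks by the multiplicity lattices of [AN]. We use two classical theorems on finite nonempty sets $U,V$ in a nonzero abelian group $G$.

* **Kneser** (see [Ke, Theorem 3.1]). If $M$ is the stabilizer of $U+V$, then $|U+V|\ge|U+M|+|V+M|-|M|$.
* **Kemperman** (a consequence of [Ke, Theorem 5.1]). Suppose that $|U+V|=|U|+|V|-1$ and $U+V$ has trivial stabilizer. Then one of the following holds.
  * (K1) For some subgroup $0\ne F\ne G$, each of $U,V$ is a union of $F$-cosets together with a subset of one $F$-coset.
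  * (K2) $U$ or $V$ is a singleton.
  * (K3) $U$ and $V$ are arithmetic progressions.
  * (K4) $U$ and $V$ each lie in a coset of a subgroup $F\neq0$, and $U+V$ is an $F$-coset with at most one point removed.

## 2. Triples, margins and peaks

A *triple* $X=(A,B,C)$ consists of three finite subsets of an abelian group $G$. We regard it as a subset of $G\sqcup G\sqcup G$, and write $|X|=p+q+r$ and $\operatorname{dist}(X,Y)=|X\triangle Y|$. Put
$$t_A=\tfrac12(q+r-p),\qquad t_B=\tfrac12(p+r-q),\qquad t_C=\tfrac12(p+q-r).$$
The triple is *proper* if these numbers are positive. If $G$ is finite, also put $t_0=|G|-|X|/2$.

For $x$ in the first copy of $G$, let $\rho(x)=T(\{x\},B,C)$. Its *margin* is
$$m_A(x)=\rho(x)-t_A=\tfrac12\bigl(|A|-|B\triangle(-x-C)|\bigr).\tag{2.1}$$
Define $\rho$, $m_B$ and $m_C$ on the other copies symmetrically. Together the margins form a function $m=m_X$. A *flip* adds or deletes one element.

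The following facts come from expanding the definitions.

* **(P1)** We have $2m(x)\equiv|X|\equiv\delta\pmod 2$ and $qr-T=t_A^2-\delta/4$. In particular $\delta\le4t_A^2$.
* **(P2)** A flip changes each of $t_A,t_B,t_C$ and each margin by $\pm\frac12$. Adding $x$ changes $\delta$ by $1+4m(x)$. Deleting $x$ changes it by $1-4m(x)$.
* **(P3)** Suppose $X$ is $H$-periodic, that is, a union of $H$-cosets, and let $h=|H|$. Then $\delta(X)=h^2\delta(X/H)$ and $m_X=h\,m_{X/H}$.
* **(P4)** We have $|m_A(x+u)-m_A(x)|\le|(C+u)\setminus C|$, and likewise with $B$ in place of $C$.
* **(P5)** Suppose $X=X^\circ\sqcup X_1$, and no solution of $a+b+c=0$ has two entries in $X_1$ and one in $X^\circ$. Then $\delta(X)=\delta(X^\circ)+\delta(X_1)+4\sum_{x\in X_1}m_{X^\circ}(x)$.
* **(P6)** For finite $G$, passing to $(A^c,B^c,C)$ preserves $\delta$ and $m_C$, and negates $m_A$ and $m_B$. It exchanges $t_A$ with $t_B$, and $t_C$ with $t_0$.

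The *symmetries* are generated by permuting the sets, translating them by three elements of sum zero, and complementing two of them. They realize all permutations of $t_0,t_A,t_B,t_C$.

An element $x$ is *misplaced* if $x\in X$ and $m(x)\le0$, or if $x\notin X$ and $m(x)\ge0$. Flipping a misplaced element increases $\delta$. A *peak* is a triple with $\delta\ge0$ and no misplaced element. Symmetries preserve peaks.

By (P4), the three sets of a peak have the same stabilizer $H$. The peak is *aperiodic* if $H=0$. In general, its quotient by $H$ is an aperiodic peak.

A *centre* of a triple $X$ with $\delta(X)\ge0$ is a peak $X^*$, with stabilizer $H$ of finite order $h$, such that
$$\delta(X^*)=h^2,\qquad g:=h-\operatorname{dist}(X,X^*)\ge\sqrt{\delta(X)} .$$
By (P3), all margins of $X^*$ have absolute value at least $h/2$. So (P2) gives
$$m_X\ge g/2\ \text{ on }X^*,\qquad m_X\le -g/2\ \text{ off }X^*.\tag{2.2}$$
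In particular, a triple that has a centre satisfies
$$\delta(X)\le4m_X(x)^2\quad\text{for every }x.\tag{2.3}$$

**Lemma 5.** *Let $\delta(X)\ge0$. Suppose that successive flips of misplaced elements lead from $X$ to a peak $X^*$ with $\delta(X^*)=h^2$, where $h$ is the order of its stabilizer. Then $X^*$ is a centre of $X$.*

*Proof.* Use induction on the number of flips. Let the first flip, at $x$, produce $Y$. Then $g=h-\operatorname{dist}(Y,X^*)\ge\sqrt{\delta(Y)}\ge1$. By (P2) and (2.2),
$$\delta(X)=\delta(Y)+1-4|m_Y(x)|\le(g-1)^2 .$$
Also $h-\operatorname{dist}(X,X^*)\ge g-1$. ∎

For the rest of this section, $X$ is an aperiodic peak in a finite group $G\ne0$. Then $t_A>0$, because $m_A$ is negative somewhere. By symmetry, $t_0,t_B,t_C>0$ too.

### Quasi-progressions

A set $U$ is a *quasi-progression* with difference $u$ if $|(U+u)\setminus U|=1$. If $B$ or $C$ is one, then (P4) gives
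$$m_A(x)=\tfrac12\quad\text{whenever $x\in A$ and one of $x\pm u$ is not in $A$.}\tag{2.4}$$
Such an $x$ exists, so $|X|$ is then odd.

### Cores

A set *splits* a coset if it meets the coset without containing it. Fix a subgroup $K\neq0$.

**(S)** *If $A$ splits a $K$-coset $w_1$, then $B$ and $C$ split cosets $w_2$ and $w_3$ with $w_1+w_2+w_3=0$ in $G/K$.* Otherwise $m_A$ would be constant on $w_1$. The same holds with the sets permuted.

Call $K$ a *core* if each of the three sets splits only one coset. By (S), these cosets $w_1,w_2,w_3$ have sum zero. Let $X_0=(A_0,B_0,C_0)$ be the part of $X$ in them. After translation it is an aperiodic triple in $K$. Put $X^\circ=X\setminus X_0$.

On $w_i$ we have $m_X=m_{X^\circ}+m_{X_0}$. The first summand is a constant in $\frac12|K|\mathbb Z$. The second has absolute value at most $|K|/2$ by (2.1). The sum takes both signs, so the constant is zero. With (P5) this gives
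$$m_{X^\circ}=0\ \text{ and }\ m_X=m_{X_0}\ \text{ on the }w_i,\qquad \delta(X)=\delta(X^\circ)+\delta(X_0).\tag{2.5}$$

The core is *thin at $A$* if $|A_0|\in\{1,|K|-1\}$, and similarly for $B$ and $C$. If it is thin at $A$, then $A$ is a quasi-progression. Let $a$ be the exceptional point of $w_1$. On $w_2$, the function $m_B$ is a constant plus or minus the indicator function of $-a-C_0$. Hence $m_B=\pm\frac12$ on $w_2$, and one of the following holds:
$$\text{(i) }A_0=\{a\},\ B_0=-a-C_0;\qquad\text{(ii) }A_0=w_1\setminus\{a\},\ B_0=w_2\setminus(-a-C_0).\tag{2.6}$$

Call $X$ *standard* if $\delta(X)=1$ and either $X$ has a thin core or all three sets are quasi-progressions. Symmetries preserve this property.

**Lemma 6.** *Let $X$ be standard, let $Y=X\setminus\{a\}$, and suppose $\delta(Y)=0$. Then some $y\in Y$ has $m_Y(y)\le0$.*

*Proof.* Say $a\in A$. By (P2), $m_A(a)=\frac12$. Deleting $a$ lowers $m_A$ by $\frac12$, so we may assume that no other element of $A$ has margin $\frac12$.

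Suppose $B$ or $C$ is a quasi-progression with difference $u$. By (2.4), $x\pm u\in A$ for all $x\in A\setminus\{a\}$. Aperiodicity then forces $a+u\notin A$ and $a-u\notin A$. So $A\setminus\{a\}$ is invariant under $u$. Choose $b\in B$ with $b+u\notin B$. Then $m_Y(b)=m_Y(b+u)\le0$.

Otherwise $X$ has a core $K$ that is thin at $A$. If $a\notin w_1$, then $m_A=\frac12$ on all of $a+K\subseteq A$, contrary to our assumption. So $a\in w_1$. By (2.5), $m_{X_0}$ is positive at $a$ and negative somewhere on $w_1$. Hence $a+b+c=0$ for some $b\in B_0$ and $c\in C_0$. Then $m_Y(b)=m_B(b)-\frac12=0$. ∎

## 3. Aperiodic peaks

**Theorem 7.** *Every aperiodic peak in a nonzero finite abelian group is standard.*

Suppose not. Choose a counterexample $X$ with $|G|$ minimal, then $\delta(X)$ maximal, then $\Sigma=t_0^2+t_A^2+t_B^2+t_C^2$ maximal. Symmetries preserve these choices.

A peak in the trivial group has $\delta=1$. So, by minimality and (P3), the equality $\delta=h^2$ holds for every peak in a smaller group and for every peak in $G$ with nontrivial stabilizer. By Lemma 5, every triple with $\delta\ge0$ in a smaller group has a centre.

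**$X$ has no core $K\ne G$.** Suppose it has one. Then (2.5), and (2.3) applied in $G/K$, give $\delta(X^\circ)\le0$. Thus $X_0$ is an aperiodic peak in $K$ with $\delta(X_0)\ge\delta(X)$, and it is standard by minimality. Its margins are margins of $X$, so $|X|$ is odd and $\delta(X)=1$. Thin cores and quasi-progressions of $X_0$ give the same for $X$. So $X$ is standard, a contradiction.

### 3.1 The transform

For $e\in G$, partition $G$ into
$$I=A\cap(B+e),\quad A'=A\setminus I,\quad B'=(B+e)\setminus I,\quad O=G\setminus(A\cup(B+e)),$$
and put $j=|I|-t_C$. Call $e$ *useful* if all four parts are nonempty and $j\ne0$.

When $e$ is fixed, we translate $X$ to $(A,B+e,C-e)$, so that $e=0$. Call $x,y\in G$ *neighbours* if $-x-y\in C$, allowing $x=y$. Let $\deg_U(x)$ be the number of neighbours of $x$ in $U$.

Put $X'=(A',B',C)$, with margins $m'$. It has the same $t_A,t_B$ as $X$, while $t_C$ becomes $-j$. For every $c\in G$,
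$$T(A,B,\{c\})=T(A',B',\{c\})+|I|-T(I,O,\{c\}).$$
With (P1), this gives two identities valid for any triple in $G$:
$$\delta(X')=\delta(X)+4T(I,O,C),\qquad j^2-\tfrac14\delta(X)=T(A',B',C^c)+T(I,O,C).\tag{3.1}$$
It also gives $m'_C\ge m_C$. Moreover
$$m'_A=\deg_{B'}-t_A,\qquad m_A=\deg_B-t_A,\qquad -m_B=\deg_{A^c}-t_A .$$
So $m'_A\le\min(m_A,-m_B)$ and $m_A+m_B=\deg_I-\deg_O$. Since $X$ is a peak, it follows that
$$m'_A<0\text{ off }A',\qquad m'_B<0\text{ off }B',\qquad m'_C>0\text{ on }C,\tag{3.2}$$
$$\deg_I>0\text{ on }I,\qquad \deg_O>0\text{ on }O.\tag{3.3}$$

**Claim.** *If a useful $e$ exists, then $\delta(X)=1$ and $C$ is a quasi-progression.*

Passing to $(A,B^c,C^c)$ permutes the four parts and negates $j$. So we may assume $j<0$.

We have $\delta(X')\ge\delta(X)$ and $\Sigma(X')=\Sigma(X)+2|I||O|>\Sigma(X)$. Flip misplaced elements of $X'$ until a peak $X^*=(A^*,B^*,C^*)$ is reached. Let $H$ be its stabilizer and $h=|H|$. Either $X^*=X'$ or $\delta(X^*)>\delta(X)$. So if $H=0$, then $X^*$ is standard by the choice of $X$.

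In all cases $\delta(X^*)=h^2$, and $X^*$ is a centre of $X'$. By (2.2) and (3.2),
$$A^*\subseteq A',\qquad B^*\subseteq B',\qquad C\subseteq C^* .$$
Also $H\ne G$, since otherwise $\operatorname{dist}(X',X^*)=|A'|+|B'|+|G|-r=|G|-2j>h$.

We prove the Claim in two cases.

### 3.2 The case $H\neq0$

In this subsection, cosets are $H$-cosets unless stated otherwise. Call the elements of $C^*\setminus C$ *holes*, and let $\varepsilon$ be their number. Write
$$W=G\setminus(A^*\cup B^*)=I\sqcup O\sqcup Z,\qquad \omega=|Z|,\qquad 2\eta=h-\varepsilon-\omega .$$
Since $\operatorname{dist}(X',X^*)=\varepsilon+\omega$, we have $\eta\ge0$. By (3.1),
$$T(I,O,C)\le\eta^2 .\tag{3.4}$$

**Step 1: $0<\varepsilon<h$, and hence $\omega<h$.**

Aperiodicity of $C$ gives $\varepsilon>0$. Suppose $\varepsilon=h$. Then $\omega=0$, and
$$0\le\delta(X')=2h^2-4\sum_{c\text{ a hole}}m_{X^*}(c).$$
So $m_{X^*}=h/2$ at every hole. Then $m'_C=m_{X^*}-h/2$ vanishes on every coset containing a hole. By (3.2), these cosets miss $C$. Thus $C$ is $H$-periodic, a contradiction.

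**Step 2: an isoperimetric estimate.**

Call cosets $w,w'\subseteq W$ *adjacent*, with *label* $-w-w'$, if $-w-w'\subseteq C^*$. We allow $w=w'$. Let $n_w$ be the number of cosets adjacent to $w$, and let $\varepsilon_w\le\varepsilon$ be the total number of holes in the corresponding labels. Put $\nu_w=\min(|I\cap w|,|O\cap w|)$, and call $w$ *mixed* if $\nu_w>0$. By (3.3), a mixed coset has $n_w\ge1$.

For a coset $k\subseteq C^*$, let $S$ be the union of all adjacent pairs $w,w'$ with label $k$ and $n_w=n_{w'}=1$. We show that $k$ can be chosen so that
$$\sum_{w\subseteq W\setminus S}\nu_w\le\eta .\tag{3.5}$$

Any $x\in I\cap w$ and $y\in O\cap w$ have at least $n_wh-2\varepsilon_w$ common neighbours in $W$. Each of these outside $Z$ is counted by $\deg_O(x)$ or $\deg_I(y)$. Summing over $\nu_w$ disjoint pairs $(x,y)$ gives
$$E_w:=T(I\cap w,O,C)+T(O\cap w,I,C)\ \ge\ \nu_w(n_wh-2\varepsilon_w-\omega).\tag{3.6}$$
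By (3.4), $\sum_wE_w\le2\eta^2$.

*Suppose $\eta>0$.* Take $k$ with the most holes. Let $w\subseteq W\setminus S$ be mixed. There are three possibilities.

* If $n_w\ge2$, then (3.6) gives $E_w\ge(4\eta+\omega)\nu_w$.
* If $n_w=1$ and the label is not $k$, then $2\varepsilon_w\le\varepsilon$. So $E_w\ge2\eta\nu_w$.
* Otherwise $n_w=1$, and $w'=-w-k$ has $n_{w'}\ge2$.

In the last case, exchanging the roles of $I$ and $O$ if needed, assume $\nu_{w'}=|I\cap w'|$. The bipartite graph between $w$ and $w'$ is regular of degree $r_0=|C\cap k|\ge2\eta+\omega$. Counting the edges from $\nu_w$ elements of $I\cap w$ gives
$$E_w\ge\max\{0,\ r_0(\nu_w-\nu_{w'})-\omega\nu_w\}\ge2\eta\nu_w-(2\eta+\omega)\nu_{w'} .$$
Since $E_{w'}\ge(4\eta+\omega)\nu_{w'}$, we get $E_w+E_{w'}\ge2\eta(\nu_w+\nu_{w'})$. These pairs $\{w,w'\}$ are disjoint. Summing all the estimates and dividing by $2\eta$ gives (3.5).

*Suppose $\eta=0$.* Then $T(I,O,C)=0$ and $\omega=h-\varepsilon>0$. By (3.6), every mixed $w$ has $n_w=1$ and $2\varepsilon_w\ge\varepsilon$. Its adjacent coset $w'$ is also mixed, by (3.3).

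If $2\varepsilon_w>\varepsilon$ for all mixed $w$, take $k$ with the most holes. Otherwise $2\varepsilon_w=\varepsilon$ for one mixed $w$, and hence for all of them. Then $x,y$ as above have at least $\omega$ common neighbours in $w'$, all in $Z$. So $Z\subseteq w'$, and likewise $Z\subseteq w$. As $Z\neq\emptyset$, there is only one mixed coset, and we take $k$ to be its label. With either choice, all mixed cosets lie in $S$, so (3.5) holds.

**Step 3: $X$ is periodic outside $S$ and $k$.**

Let $J$ be the union of the cosets $w\subseteq W\setminus S$ with $|I\cap w|>|O\cap w|$. Put
$$\widehat X=(A^*\cup J,\ B^*\cup J,\ C^*),\qquad \widetilde X=(A\setminus(I\cap S),\ B\setminus(I\cap S),\ C).$$
Like $X^*$, the triple $\widehat X$ consists of an odd number of cosets. So its margins are constant on cosets and have absolute value at least $h/2$. By (3.5),
$$\operatorname{dist}(\widetilde X,\widehat X)=\varepsilon+\omega+2\sum_{w\subseteq W\setminus S}\nu_w\le h .$$
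By (P2), no margin function of $\widetilde X$ takes both a positive and a negative value on one coset.

There are no edges between $S$ and $W\setminus S$, and $\widetilde X$ has the same $t_A,t_B$ as $X$. So its first two margin functions agree with $m_A,m_B$ on $W\setminus S$. Therefore $A$ and $B$ split only cosets in $S$. By (S), $C$ splits only $k$.

Put $C_0=C\cap k$, $X_1=(A\cap S,B\cap S,C_0)$ and $X^\circ=X\setminus X_1$. Since $\varepsilon,\omega<h$, we obtain
$$X^\circ=(A^*\cup J,\ B^*\cup J,\ C^*\setminus k),\qquad r_0=|C_0|=h-\varepsilon\ge\omega .$$

Let $x\in S$. Every $y$ with $-x-y\in k$ lies in $S$, and every $y$ with $-x-y\in C^*\setminus k$ lies in $A^*\cup B^*$. Hence (P5) applies, and $m_X=m_{X^\circ}+m_{X_1}$ on $S\sqcup S\sqcup k$.

The same observation shows that the first two margins of $X^\circ$ at $x$ have sum zero, and that each is the corresponding margin of $X^*$ plus $h/2$. Each is therefore at most zero, so both vanish.

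Let $\ell$ be the value of the third margin of $X^\circ$ on $k$. It lies in $h\mathbb Z$, because $X^\circ$ has an even number of cosets. On $C_0$ we have $0<m_C\le\ell+r_0/2$, so $\ell\ge0$. Apply (P5) and the first identity of (3.1) to $\widehat X$:
$$\delta(X^\circ)+h^2+4\ell h=\delta(\widehat X)\le\delta(X^*)=h^2 .$$
Consequently
$$\delta(X)=\delta(X^\circ)+\delta(X_1)+4\ell r_0\le\delta(X_1)-4\ell\varepsilon .\tag{3.7}$$

**Step 4: $C_0$ is a single point.**

Put $s_A=t_A(X_1)$ and $s_B=t_B(X_1)$. Their sum is $r_0$, and their difference is at most $\omega\le r_0$ in absolute value. So both are nonnegative. For $U,V\subseteq G$ define
$$F(U,V)=s_A|U|+s_B|V|-T(U,V,C_0).$$
This is nonnegative, since $T(U,V,C_0)\le r_0\min(|U|,|V|)$. Expanding the definitions gives
$$\tfrac14\delta(U,V,C_0)=s_As_B-F(U,V)+\bigl(t_A(U,V,C_0)-s_A\bigr)^2 .\tag{3.8}$$

Let $L\subseteq H$ be the subgroup generated by $C_0-C_0$. For an $L$-coset $v\subseteq S$, put
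$$X_v=\bigl(A\cap v,\ B\cap(-v-C_0),\ C_0\bigr),$$
and let $F_v$ be the value of $F$ on its first two sets. By (3.7) and (3.8),
$$\tfrac14\delta(X)+\ell\varepsilon\le s_As_B-\sum_vF_v .\tag{3.9}$$

If $r_0=1$, then $C$ is a quasi-progression, so $|X|$ is odd. Then (3.9) gives $\delta(X)=1$, as claimed.

Suppose instead that $r_0\ge2$. Then $0\ne L\ne G$, so $L$ is not a core. As $C$ splits only one $L$-coset, (S) shows that $A$ splits at least two. Choose such a coset $v$ with $F_v$ least. By (3.9),
$$\Phi:=s_As_B-F_v\ge\max\{\ell\varepsilon,\ \tfrac12s_As_B\}.\tag{3.10}$$
On $v$, the function $m_A=m_{X_1}$ has values in $[-s_A,s_B]$ and takes both signs. So $s_A,s_B,\Phi>0$.

Put $\lambda=t_A(X_v)-s_A$ and $\sigma=\sqrt{\delta(X_v)}=2\sqrt{\Phi+\lambda^2}$. The numbers $\alpha=\sigma/2-\lambda$ and $\beta=\sigma/2+\lambda$ are positive, and $\alpha\beta=\Phi$.

After translation, $X_v$ is a triple in the smaller group $L$. So it has a centre $(A_v^*,B_v^*,C_v^*)$, with stabilizer $K\subseteq L$. On $v$ we have $m_A=m_{X_v}+\lambda$. By (2.2), $m_A\ge\beta$ on $A_v^*$ and $m_A\le-\alpha$ on $v\setminus A_v^*$. Therefore
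$$A_v^*=A\cap v,\qquad K\ne L,\qquad s_A\ge\alpha,\qquad s_B\ge\beta .$$

By (P4), $m_A$ varies by at most $\varepsilon$ on $v$. So $\sigma\le\varepsilon$ and $\ell\varepsilon\le\Phi\le\varepsilon^2/4$. Since $\ell\in h\mathbb Z$, this forces $\ell=0$.

For $c\in C_0$, formula (2.1) now gives $m_{X_v}(c)\ge m_{X_1}(c)=m_X(c)>0$. Hence $C_0\subseteq C_v^*$. Since $C_0-C_0$ generates $L\ne K$, we have $|C_v^*|\ge2|K|$. The definition of a centre gives
$$\sigma\le|K|-(|C_v^*|-r_0)\le r_0-\tfrac12|C_v^*|\le\tfrac12r_0 .$$
Thus $(s_A-\alpha)+(s_B-\beta)\ge\alpha+\beta$, and
$$s_As_B\ge\alpha\beta+(\alpha+\beta)\min(\alpha,\beta)>2\Phi .$$
This contradicts (3.10). The Claim is proved when $H\neq0$.

### 3.3 The case $H=0$

Now $X^*$ is standard and $\delta(X')\le1$. By (3.1), $T(I,O,C)=0$ and $\delta(X)=\delta(X')$.

Suppose this value is $0$. Then $\operatorname{dist}(X',X^*)=1$. So $(A'^c,B'^c,C)$ is obtained from the standard peak $((A^*)^c,(B^*)^c,C^*)$ by deleting one element. By (3.2), all its elements have positive margin. This contradicts Lemma 6.

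So $\delta(X)=1$ and $X'=X^*$. Suppose that $C$ is not a quasi-progression. Then $X'$ has a thin core $K$, which we may assume is thin at $A'$. Use the notation $w_i$, $A'_0$, $B'_0$, $C_0$, $a$ of (2.6), and put $r_0=|C_0|\ge2$. By (2.6), we may replace $K$ by the subgroup generated by $C_0-C_0$. We show that $K$ is a core of $X$.

*The sets $A,B$ split no $K$-coset $w\notin\{w_1,w_2\}$.* Such a coset would lie in $I\cup O$ and meet both parts. By (3.3), a point of $I\cap w$ has a neighbour in $I$, lying in a coset $w'$. There are no edges between $I$ and $O$, so $-w-w'\not\subseteq C$. Hence $-w-w'=w_3$. Then $w'\notin\{w_1,w_2\}$, so $w'\subseteq I\cup O$. Following two edges shows that $I\cap w$ is invariant under $C_0-C_0$. So $I\cap w=w$, a contradiction.

If $w_1=w_2$, this shows that $K$ is a core. If $w_1\ne w_2$, then
$$R=(w_1\setminus A')\cup(w_2\setminus B')\subseteq I\cup O .$$
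It suffices to prove that $R\subseteq I$ or $R\subseteq O$, since then each of $A,B$ splits just one of $w_1,w_2$. In case (ii) of (2.6), $R$ consists of $a$ and neighbours of $a$, so this is clear.

In case (i), put $I_i=I\cap w_i$ and $O_i=O\cap w_i$. Let $U$ be a nonempty subset of a $K$-coset such that $U+C_0$ is not a full coset. Its stabilizer $M$ is a proper subgroup of $K$, so $C_0$ meets at least two $M$-cosets. Kneser's theorem then gives $|U+C_0|\ge|U|+r_0/2$.

If $I_2$ and $O_2$ are both nonempty, apply this to $I_1\cup\{a\}$ and $O_1\cup\{a\}$:
$$|I_2|+r_0\ge|I_1|+1+\tfrac12r_0,\qquad |O_2|+r_0\ge|O_1|+1+\tfrac12r_0 .$$
Adding gives $|K|+r_0\ge|K|+r_0+1$, which is false. So $w_2\setminus B'$ lies in one of $I,O$. Each $x\in w_1\setminus\{a\}$ has a neighbour in $w_2\setminus B'$, since $-x-C_0\ne-a-C_0$ by aperiodicity. Hence all of $R$ lies in that part.

Thus $K$ is a core of $X$, and so $K=G$. All four parts are nonempty, so thinness means $|A'|=1$. Since $|A'|=t_B-j$ and $j<0$, we get $t_B=\frac12$.

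By (P1), $T(A,B,C)=pr$. As $m_B>0$ on $B$, it follows that $A+C=-B$. This set has trivial stabilizer and size $p+r-1$, so Kemperman's theorem applies to $(A,C)$.

* In case (K1), (S) shows that $X$ has a core different from $G$.
* In cases (K2) and (K4), $X$ has a thin core, so it is standard.
* In case (K3), $C$ is a quasi-progression.

Each case is a contradiction. The Claim is proved.

### 3.4 End of the proof

Using symmetries that fix the third set, assume $t_C\le t_0$ and $q\le p$. Then $|I|\le|O|$ and $|B'|\le|A'|$ for every $e$. So if no $e$ is useful,
$$|A\cap(B+e)|\in\{0,t_C,q\}\quad\text{for all }e.\tag{3.11}$$
If moreover the value $t_C$ does not occur, then $A+B-B=A$, and hence $q=1$.

**Suppose $|X|$ is odd.** Then $t_C\notin\mathbb Z$. If no $e$ is useful, then $1=q=t_A+t_C$. So $t_A=\frac12$, $\delta=1$ by (P1), and $G$ is a thin core, a contradiction. Hence a useful $e$ exists. The Claim, applied with each of the three sets in the role of $C$, shows that $X$ is standard. This is a contradiction.

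**Suppose $|X|$ is even.** By the Claim, no pair of the sets has a useful $e$. Arrange that $t_A\le t_B\le t_C\le t_0$. Since $q=t_A+t_C\ge2$, the value $t_C$ occurs in (3.11). So $\delta=0$ by (3.1).

Let $N$ be the number of $e$ with $B+e\subseteq A$. By (3.1) and (3.11), $T(I,O,C-e)$ equals $t_A^2$ for these $e$, and $0$ for all others. Its sum over $e$ counts the triples $(c,x,y)$ with $c\in C$, $x\in A\setminus(-c-B)$ and $y\in(-c-B)\setminus A$. Put $k_c=q-\rho(c)$. Then
$$Nt_A^2=\sum_{c\in C}k_c(k_c+p-q),\qquad \sum_{c\in C}k_c=t_A^2,$$
where the second equality is (P1). So $N\ge p-q+1$, with equality only if every $k_c\le1$.

Translate so that $B\subseteq A$, and put $D=A\setminus B$. Then $|D|=t_B-t_A$. The analogues of (3.11) for the other pairs are
$$|A\cap(C+e)|\in\{0,t_B,t_A+t_B\},\qquad |B\cap(C+e)|\in\{0,t_A,t_A+t_B\}.$$
Subtracting shows that $|D\cap(C+e)|\in\{0,|D|\}$ for all $e$. As $C$ is aperiodic, $|D|\le1$.

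If $|D|=1$, then $A$ contains two different translates of $B$. So $B$ is a quasi-progression and $|X|$ is odd, a contradiction.

Thus $A=B$ and $N=1$. Every $k_c$ is at most $1$, so $t_A^2\le r=2t_A$. Some $k_c$ equals $1$, and for it $0<m_C(c)=t_A-1$. Hence $t_A=2$, $r=4$, $t_C=p-2$, and $\rho=p-1$ on $C$. Off $C$, the values of $\rho$ are at most $p-3$, and their sum is $(p-2)^2$ by (P1). Count the solutions of $a_1+a_2=a_3+a_4$ in $A$ in two ways:
$$p^2+(p-2)(p^2-p)=\sum_e|A\cap(A+e)|^2=\sum_{c\in G}\rho(c)^2\le4(p-1)^2+(p-3)(p-2)^2 .$$
This simplifies to $(p-2)(p-4)\le0$. Since $p\ge r=4$, we get $p=4$.

Now $\rho$ takes the value $3$ four times and the value $1$ four times. But $\rho(c)$ can be odd only if $c=-2a$ for some $a\in A$, and there are at most four such $c$. This contradiction proves Theorem 7. ∎

## 4. Arbitrary abelian groups

The following proposition contains Theorem 3.

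**Proposition 8.** *Every proper triple $X$ with $\delta(X)\ge0$, in any abelian group, has a proper centre $X^*$. If $H$ is its stabilizer and $h=|H|$, then:*

* *(a) some $x\in X^*$ has $m_{X^*}(x)=h/2$;*
* *(b) if $X$ is $X^*$ with one $H$-coset deleted, then $\delta(X)=0$ and some $x\in X$ has $m_X(x)=0$.*

*Proof.* Flip misplaced elements as long as possible. After the first flip $\delta>0$, so $t_A,t_B,t_C$ cannot vanish, by (P1). They change in steps of $\frac12$, so the triple stays proper.

Suppose $G$ is finite. Then the process ends at a peak $X^*$, which is a centre by Theorem 7 and Lemma 5. If $H=G$, then $X^*=(G,G,G)$, so (a) is clear and (b) does not arise. Otherwise $X^*/H$ is standard. One of its sets is a quasi-progression, so (2.4) gives (a). In (b) the distance is $h$, so $\delta(X)=0$. Lemma 6 in $G/H$, together with (2.2), gives the required element.

Now let $G$ be arbitrary, and let $Y$ be a proper triple. Finitely generated abelian groups are residually finite. So the group generated by the elements of $Y$ has a finite quotient in which distinct signed sums of at most three of these elements stay distinct. Passing to this quotient preserves $\delta$ and the stabilizers. It also preserves the margins of elements that lie in $Y$ or have $\rho>0$. All other elements, in either group, have margin $-t_A$, $-t_B$ or $-t_C$.

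It follows that (2.3) holds for all proper triples. It also follows that proper peaks satisfy $\delta=h^2$, (a) and (b).

It remains to see that the process ends. After the first flip, no margin can vanish, by (2.3). So no margin changes sign. A proper triple has finitely many misplaced elements, and each further flip reduces their number. ∎

*Proof of Corollary 4.* Put $C=-(A+_tB)$. Then $\sum_{i\le t}|A+_iB|=tr+pq-T$, so (P1) gives
$$\Delta=\delta/4-(t-t_C)^2 .$$
Hence $\delta\ge4$ and $|t-t_C|<\sqrt\delta/2$. The numbers $t_A,t_B,t_C$ differ by less than $\sqrt\delta/2$ from the nonnegative numbers $q-t$, $p-t$, $t$. They have absolute value at least $\sqrt\delta/2$ by (P1). So the triple is proper.

Take a centre $X^*$, with $g=h-\operatorname{dist}(X,X^*)\ge\sqrt\delta\ge2$. By (2.2), $C=C^*$. This proves the first two assertions.

Finally, $t_C(X^*)$ is an odd multiple of $h/2$ and differs from $t_C$ by at most $(h-g)/2$. So the interval $[t_C-g/2,\ t_C+g/2]$ lies between two consecutive multiples of $h$, and it contains $t$ in its interior. Therefore $\Delta\le g^2/4-(t-t_C)^2\le u(h-u)$. ∎

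## 5. Line arrangements

### 5.1 The dictionary

Freeness and mdr are unchanged by field extension, so we take all fields algebraically closed. In suitable coordinates, a complete triangular arrangement over $\mathbb K$ is
$$\mathcal A(X):\ xyz\,PQR=0,\qquad P=\prod_{a\in A}(x-ay),\quad Q=\prod_{b\in B}(y-bz),\quad R=\prod_{c\in C}(z-cx),$$
where $X=(A,B,C)$ is a triple in $\mathbb K^*$. The lines $a,b,c$ are concurrent exactly when $abc=1$. Counting intersection points gives
$$\chi_0(t)=\bigl(t-1-\tfrac12|X|\bigr)^2-\tfrac14\delta(X).$$
The line $L$ of an element $\xi\in X$ contains $n_L=2+\frac12|X|-m(\xi)$ intersection points. Hence
$$\chi_0(n_L-1)=m(\xi)^2-\tfrac14\delta(X).\tag{5.1}$$

The logarithmic derivations are the $f_1x\partial_x+f_2y\partial_y+f_3z\partial_z$ with $P\mid f_1-f_2$, $Q\mid f_2-f_3$ and $R\mid f_3-f_1$. So $D_0$ is, up to a shift by one, the module of syzygies $UP+VQ+WR=0$; see [MV, Proposition 2.2] and [AAS, Lemma 2.2]. The degree of a syzygy is the common degree of $UP,VQ,WR$. Let $\kappa(X)=\operatorname{mdr}(\mathcal A(X))-1$ be the least degree of a nonzero syzygy, and put
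$$\gamma(X)=|X|-2\kappa(X).$$

**Lemma 9.**

1. *$\mathcal A(X)$ is free if and only if $\gamma(X)^2=\delta(X)$. In that case $\gamma(X)\ge0$.*
2. *If some $\xi\in X$ has $4m(\xi)^2=\delta(X)$, then $\mathcal A(X)$ is free.*
3. *If $Y$ is obtained from $X$ by flipping a misplaced element and $\gamma(Y)\ge0$, then $\gamma(X)=\gamma(Y)-1$.*

*Proof.* (1) The forms $P,Q,R$ cut out $T$ reduced points. So their syzygy sheaf is a rank two bundle with $c_1=-|X|$ and $c_2=pq+qr+rp-T$. A section of least degree vanishes on a finite scheme of length $\kappa^2-|X|\kappa+c_2=(\gamma^2-\delta)/4$. If this length is zero, the bundle is an extension of line bundles on $\mathbb P^2$, so it splits. Conversely, if the syzygies have a basis in degrees $\kappa\le\kappa'$, then $\gamma=\kappa'-\kappa$ and $\delta=\gamma^2$.

(2) Abe's division theorem [Abe16, Theorem 1.1] holds over any field. For line arrangements it says that $\mathcal A$ is free if $\chi_0(n_L-1)=0$ for some $L\in\mathcal A$. Apply (5.1).

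(3) Adding a line increases $\kappa$ by $0$ or $1$, so a flip changes $\gamma$ by $\pm1$. Suppose that $\gamma(X)=\gamma(Y)+1$. Then $X$ has a nonzero syzygy $UP+VQ+WR=0$ of degree $\kappa=\kappa(X)<|X|/2$. Say the flipped element is $a$ in the first copy, and let $L$ be the line $f=x-ay=0$.

If $a\notin A$, then $U$ vanishes at the $\rho(a)$ points of $L$ where $Q=R=0$. Since $\rho(a)\ge t_A>\kappa-p$, we get $f\mid U$. So $Y$ has a syzygy of degree $\kappa$.

If $a\in A$, then $VQ=-WR$ on $L$. The least common multiple of $Q|_L$ and $R|_L$ has degree $q+r-\rho(a)\ge|X|/2>\kappa$. So $f$ divides $V$ and $W$. Dividing the syzygy by $f$ gives one for $Y$ of degree $\kappa-1$.

In both cases $\gamma(Y)\ge\gamma(X)+1$, a contradiction. ∎

### 5.2 Comparing two realizations

A centre may contain lines outside the arrangement, and the lattice does not directly record their incidences. The next lemma deals with this. We return to additive notation.

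Call a group homomorphism $\pi$ *faithful* on a triple if it is injective on each of the three sets and creates no new solution of $a+b+c=0$. It then preserves $\delta$ and the margins of the elements of the triple.

**Lemma 10.** *Let $X^*$ be a proper centre of $X$, with stabilizer $H$. Suppose every $H$-coset in $X^*$ meets $X$. If $\pi$ is faithful on $X$, then it is faithful on $X^*$.*

*Proof.* We have $|X^*\setminus X|\le h$. If $\pi$ were not injective on $H$, then $X$ would miss at least half of each coset in $X^*$. There are at least three such cosets, so this is impossible.

Let $a\in A^*$, $b\in B^*$, $c\in C^*$ satisfy $\pi(a+b+c)=0$. The sets $A\cap(a+H)$, $B\cap(b+H)$ and $C\cap(c+H)$ are nonempty and have total size at least $2h$. The two largest have total size greater than $h$, so the sum of their images is a full coset of $\pi(H)$. Hence the three sets contain elements $a',b',c'$ with $\pi(a'+b'+c')=0$.

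Faithfulness on $X$ gives $a'+b'+c'=0$. Therefore $a+b+c\in H\cap\ker\pi=0$.

Finally, each element of the proper peak $X^*$ belongs to a solution. Identifying two elements of one set would thus create a new solution, which we have excluded. ∎

*Proof of Theorem 2.* The three lines of $\mathcal B$ corresponding to the sides of $\mathcal A$ form a triangle, and every other line of $\mathcal B$ passes through one of its vertices. So $\mathcal A=\mathcal A(X_1)$ and $\mathcal B=\mathcal A(X_2)$ for triples $X_i$ in groups $\mathbb K_i^*$.

The lattice isomorphism gives a bijection $X_1\to X_2$ that preserves solutions in both directions. Its graph is a triple $X$ in $\mathbb K_1^*\times\mathbb K_2^*$, and both projections $\pi_1,\pi_2$ are faithful on $X$. The three triples have the same $\delta$.

If $\delta<0$, neither arrangement is free. Assume $\delta\ge0$, which means that $\chi_0$ has real roots. By Lemma 9(1), it suffices to show that $\gamma(X_1)=\gamma(X_2)$.

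Suppose $X$ is not proper, say $p\ge q+r$. The syzygy $(0,R,-Q)$ has degree $q+r$. A syzygy of smaller degree has $U=0$, and so vanishes because $Q,R$ are coprime. Thus $\kappa(X_i)=q+r$ for both $i$.

Suppose $X$ is proper, and take $X^*$ from Proposition 8. We prove that
$$\gamma(X_i)=h-\operatorname{dist}(X,X^*)\qquad(i=1,2).\tag{5.2}$$

If some coset in $X^*$ misses $X$, it accounts for the whole distance $h$. So $X$ is $X^*$ with that coset deleted. By Proposition 8(b) and Lemma 9(1),(2), both arrangements are free with $\gamma=0$. This is (5.2).

Otherwise $\pi_i$ is faithful on $X^*$, by Lemma 10. Proposition 8(a) and Lemma 9(1),(2) give $\gamma(\pi_iX^*)=h$.

Pass from $X$ to $X^*$ one element at a time, first deleting the elements of $X\setminus X^*$ and then adding those of $X^*\setminus X$. Every intermediate triple is within distance $h$ of $X^*$. So its margins are nonnegative on $X^*$ and nonpositive off $X^*$, and each step flips a misplaced element.

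Each step takes place inside $X$ or inside $X^*$, where $\pi_i$ is faithful. So its image under $\pi_i$ also flips a misplaced element. Applying Lemma 9(3) backwards along this sequence of at most $h$ steps gives (5.2). ∎

### 5.3 Proof of Theorem 1

The arrangement $\mathcal B$ is also covered by three points. By symmetry, it suffices to assume that $\mathcal A$ is free, with exponents $d_1\le d_2$, and to prove that $\mathcal B$ is free. We may assume $n\ge2$. Let $M\ge2$ be the largest multiplicity of a point of $\mathcal A$. We use three known results over $\mathbb C$.

* Terao's conjecture holds for $\mathcal A$ if $M\ge d_1$ [DIM, Theorem 6.3].
* It holds if some line of $\mathcal A$ contains at most three intersection points [WY, §7].
* A line not in the free arrangement $\mathcal A$ meets it in at least $d_1+1$ points [Abe14, Corollary 1.2].

By the first result, we may assume $M<d_1$.

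Suppose the three points lie on a line $L$. If $L\in\mathcal A$, the second result applies. If $L\notin\mathcal A$, the third gives $d_1\le2\le M$, a contradiction.

Suppose they form a triangle. If all sides belong to $\mathcal A$, Theorem 2 applies. Otherwise take a missing side, and let $p$ be the number of lines of $\mathcal A$, other than sides, through the opposite vertex. The missing side meets $\mathcal A$ in at most $p+2$ points. So
$$p\le M<d_1\le p+1 .$$
Thus $M=p$ and $d_1=p+1$, and the other two sides are also missing. Repeating the argument shows that exactly $p$ lines pass through each vertex.

It follows that $d_2=2p-2$ and $p\ge3$. The constant term of $\chi_0$ is $3p^2-2-T$, where $T$ counts the points lying on one line from each pencil. It equals $d_1d_2=2p^2-2$, so $T=p^2$.

Hence $\mathcal B$ also consists of three pencils of $p$ lines with $p^2$ such points, and no line of $\mathcal B$ joins two of their base points. The pencils are described by sets $A,B,C$ of size $p$ with $A+B=-C$. The group is $(\mathbb C,+)$ if the base points are collinear, and $\mathbb C^*$ otherwise. Such sets are cosets of a subgroup of order $p$, so the group is $\mathbb C^*$.

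Both $\mathcal A$ and $\mathcal B$ are therefore projectively equivalent to $(x^p-y^p)(y^p-z^p)(z^p-x^p)=0$. So $\mathcal B$ is free. ∎

## 6. A free arrangement that is not inductively free

Identify the eighth roots of unity with $\mathbb Z/8$, and define $X=(A,B,C)$ by
$$A^c=\{0,1\},\qquad B^c=\{0,3\},\qquad C^c=\{1,2,3,6\}.$$
One checks directly that
$$A=-(B^c+C^c),\qquad B=-(A^c+C^c),\qquad C=-(A^c+B^c).$$
In particular, the three complements contain no solution of $a+b+c=0$. By [MV, Theorem 4.1(1)], the arrangement $\mathcal A(X)$ of 19 lines is free. Here $T=20$ and $\delta=0$, so its exponents are $(9,9)$.

By (2.1), $m_A(x)=T(\{x\},B^c,C^c)$, and similarly for the other two sets. So every element of $X$ has margin at least $1$, and its line has $n_L=10-m\le9$. The sides have $n_L\le8$.

For every line $L$ of the arrangement, deletion–restriction gives
$$\chi_0(\mathcal A(X)\setminus\{L\};t)=(t-9)^2+(t-n_L+1).$$
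Its discriminant is $1-4(10-n_L)<0$. So no deletion is free, and $\mathcal A(X)$ is not inductively free. This answers the first question of [MV, §7] in the negative. No line of this arrangement satisfies the hypothesis of the division theorem either, but by Theorem 2 every realization of its lattice is free.

## References

* [Abe14] T. Abe, *Roots of characteristic polynomials and intersection points of line arrangements*, J. Singul. 8 (2014); arXiv:1302.3822.
* [Abe16] T. Abe, *Divisionally free arrangements of hyperplanes*, Invent. Math. 204 (2016).
* [AN] T. Abe, Y. Numata, *Exponents of 2-multiarrangements and multiplicity lattices*, J. Algebraic Combin. 35 (2012).
* [AAS] C. Anghel, C. Anghel, R. Stan, *Counterexamples to the generalized Terao conjecture for 21 lines*, arXiv:2612.11666.
* [AS] C. Anghel, R. Stan, *Terao's freeness conjecture for arrangements of 15 and 16 lines*, arXiv:2610.25868; *Generic splitting types and Terao's conjecture for seventeen and eighteen lines*, arXiv:2611.21506.
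* [BK] M. Barakat, L. Kühne, *Computing the nonfree locus of the moduli space of arrangements and Terao's freeness conjecture*, Math. Comp. 92 (2023).
* [BDM] T. Boothby, M. DeVos, A. Montejano, *A new proof of Kemperman's theorem*, Integers 15 (2015), A15.
* [DIM] A. Dimca, D. Ibadula, D. A. Măcinic, *Numerical invariants and moduli spaces for line arrangements*, arXiv:1609.06551.
* [GW] D. J. Grynkiewicz, R. Wang, *Pollard's theorem in general abelian groups*, arXiv:2601.17922.
* [HS] Y. O. Hamidoune, O. Serra, *A note on Pollard's theorem*, arXiv:0804.2593.
* [Ke] J. H. B. Kemperman, *On small sumsets in an abelian group*, Acta Math. 103 (1960), 63–88.
* [MV] S. Marchesi, J. Vallès, *Triangular arrangements on the projective plane*, Épijournal Géom. Algébrique 7 (2023), Article 14.
* [Po] J. M. Pollard, *A generalisation of the theorem of Cauchy and Davenport*, J. London Math. Soc. (2) 8 (1974).
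* [Ts] S. Tsujie, *A counterexample to Terao's conjecture for free hyperplane arrangements over $\mathbb F_{121}$*, arXiv:2611.35004.
* [WY] M. Wakefield, S. Yuzvinsky, *Derivations of an effective divisor on the complex projective line*, Trans. Amer. Math. Soc. 359 (2007).
* [Zi] G. M. Ziegler, *Matroid representations and free arrangements*, Trans. Amer. Math. Soc. 320 (1990).
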